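\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\hY}{\widehat Y}
\newcommand{\hH}{\widehat H}
\newcommand{\hA}{\widehat A}
\newcommand{\hC}{\widehat C}
\newcommand{\oF}{\overline F}
\newcommand{\tP}{\widetilde P}
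\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}

\title[Regularized Jackson integrals and $q$-middle convolution]{On regularized Jackson integrals and connection matrices for the $q$-middle convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D15, 39A13}

\begin{document}

\begin{abstract}
The $q$-middle convolution is accompanied by a Jackson integral transformation of solutions, which Arai and Takemura justified under growth conditions at $0$ and $\infty$. We regularize this transformation and determine exactly when the regularization exists. We prove that it gives every solution of the convolved system, with no condition on the exponents, the singular points or the convolution parameter. For Fuchsian systems, under non-resonance conditions which allow the rank to drop, we express the connection matrix of the $q$-middle convolution in terms of that of the original system.
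\end{abstract}

\maketitle

\section{Introduction}

Euler's integral
\[
y(z)=\int_C w^{\alpha-\gamma}(1-w)^{\gamma-\beta-1}(z-w)^{-\alpha}\,dw
\]
plays two roles in the theory of the Gauss hypergeometric equation. For generic parameters it gives all solutions as the cycle $C$ varies, and the linear relations among the cycles give the connection coefficients. Divergence at an end point does no harm, since the end of the path can be replaced with a small circle. The middle convolution of Katz \cite{Katz} extends the passage from the integrand to the integral to any rank. Dettweiler and Reiter \cite{DR} described it for Fuchsian differential systems and, under non-resonance conditions, computed the new monodromy from the old one.

Sakai and Yamaguchi \cite{SY} defined a $q$-analogue for the system
\begin{equation}\label{eq:B}
Y(qx)=B(x)Y(x),\qquad B(x)=B_\infty+\sum_{i=1}^N\frac{B_i}{1-x/b_i},
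\end{equation}
where the matrices have size $m$ and $b_1,\dots,b_N$ are distinct and non-zero. Put $b_0=0$ and $\ell=q^\lambda$. Their $q$-convolution is a system of rank $(N+1)m$ which is formally satisfied by
\begin{equation}\label{eq:Jackson}
\hY_i(x)=\int_0^{\xi\infty}\frac{P(x,s)}{s-b_i}Y(s)\,d_qs\quad(i=0,\dots,N),\qquad
P(x,s)=\frac{(q\ell s/x;q)_\infty}{(qs/x;q)_\infty}.
\end{equation}
Here $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$ and $\int_0^{\xi\infty}f\,d_qs=(1-q)\sum_{n\in\Z}q^n\xi f(q^n\xi)$. The $q$-middle convolution is a quotient of this system by an invariant subspace $\cK+\cL$.

Arai and Takemura \cite[Theorem 2.6]{AT1} proved that \eqref{eq:Jackson} converges and is a solution if, on $\xi q^\Z$ and for some $\varepsilon>0$,
\begin{equation}\label{eq:ab}
Y(s)=O(|s|^\varepsilon)\quad(s\to0),\qquad Y(s)=O(|s^\lambda||s|^{-\varepsilon})\quad(s\to\infty).
\end{equation}
In \cite[Theorem 3.8]{AT2} they showed that this holds when all eigenvalues of $B(0)$ have modulus less than $1$ and all those of $B_\infty$ have modulus greater than $|\ell|$. Arai \cite{Ar} applied that criterion to iterated convolutions. Nobukawa \cite{No} stated a condition on the path as the vanishing of boundary terms; see also \cite{AN}. These inequalities fail for the variants of the $q$-hypergeometric equation \cite{HMST}, for which non-homogeneous terms were found in \cite{AT1}. Moreover, the general theorems just quoted produce some solutions and do not say whether all are obtained. The possibility of a recursion for connection coefficients is raised in \cite[Section 5]{AT1}.

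In this paper we replace the divergent ends of \eqref{eq:Jackson} with integrals over circles, and we obtain three results.

First, we give a necessary and sufficient condition for this regularization to exist (Theorem \ref{thm:reg}). In particular, \emph{every} integral \eqref{eq:Jackson} has a regularization which solves the $q$-convolution, provided that
\begin{equation}\label{eq:nonres}
\begin{aligned}
&B(0)\text{ has no eigenvalue in }\{1,q^{-1},q^{-2},\dots\},\\
&B_\infty\text{ has no eigenvalue in }\{\ell,\ell q,\ell q^2,\dots\}.
\end{aligned}
\end{equation}
For invertible $B_\infty$ this condition is also necessary.

Second, \emph{every} solution of the $q$-convolution on a spiral $x_0q^\Z$ is a regularized Jackson integral (Theorem \ref{thm:all}). We assume only $\det B(x)\not\equiv0$, without which the convolved system is degenerate. Thus $\lambda$ is arbitrary, the points $0$ and $\infty$ may be resonant or irregular, and the other singular points may be in any position.

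Third, we compute the connection matrix (Theorem \ref{thm:conn}). Let $C(x)$ be the connection matrix of a Fuchsian system \eqref{eq:B} which satisfies the conditions of Section \ref{sec:conn}. If $C$ and $C^{-1}$ have simple poles, at points $b$ and $a$ modulo $q^\Z$ respectively, then the connection matrix of the $q$-middle convolution is the restriction to explicit subspaces of the block matrix
\begin{equation}\label{eq:block}
\begin{pmatrix}
\kappa K(1/\ell)C(x)&\kappa K\bigl(x/(\ell b)\bigr)\dfrac{\theta(x/(\ell b))}{\theta(x/b)}\\[3mm]
Q_aK(a/x)C(x)&Q_aK(a/b)\dfrac{\theta(x/(\ell b))}{\theta(x/b)}
\end{pmatrix}.
\end{equation}
Here $\theta(z)=(z;q)_\infty(q/z;q)_\infty$, $\kappa=\theta(\ell)/(q;q)_\infty^2$, $Q_a$ is the residue of $C(s)^{-1}ds/s$ at $a$, and $K$ is the theta quotient \eqref{eq:K}. The subspaces $\cK$ and $\cL$ may be non-zero.

Several ingredients come from earlier work. For scalar integrands, $q$-cycles and their regularization go back to Aomoto \cite{Ao}, and contour integrals with elliptic weights were studied systematically by Tarasov and Varchenko \cite{TV}. Connection formulas for scalar integrands are known; see Mimachi \cite{Mi}, Ito and Noumi \cite{IN}, and Fujii and Nobukawa \cite{FN}. The use of vector bundles on $\C^*/q^\Z$ is due to Praagman \cite{Pr} and Sauloy \cite{Sa2}, and solutions with poles on auxiliary spirals are used in \cite{RSZ}. To our knowledge, the three results above are new for systems of arbitrary rank.

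The paper is arranged as follows. Section \ref{sec:reg} defines the regularization and studies its existence. Section \ref{sec:all} represents all solutions. Section \ref{sec:conn} treats local solutions and the connection matrix. Section \ref{sec:ex} returns to the $q$-hypergeometric equation and its variants.

Throughout, $0<|q|<1$, $\det B(x)\not\equiv0$ and $\N=\{0,1,2,\dots\}$. A \emph{spiral} is a set $\xi q^\Z\subset\C^*$.

\section{$q$-middle convolution and regularization}\label{sec:reg}

\subsection{Regularized Jackson integrals}

Set $\bb=\{b_1,\dots,b_N\}$, $T(s)=\prod_{j=1}^N(s-b_j)$ and $B_0=I-B_\infty-B_1-\dots-B_N$. Then
\[
B(s)=I-\sum_{j=0}^N\frac{s}{s-b_j}B_j .
\]
Let $\be(s)$ be the block column with the entries $\frac{s}{s-b_i}I$, $i=0,\dots,N$.

\begin{Definition}[\cite{SY}]
The $q$-convolution of \eqref{eq:B} is the system for $\hY={}^t(\hY_0,\dots,\hY_N)$ given by
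\begin{equation}\label{eq:F}
(x-b_i)\hY_i(qx)=(x-\ell b_i)\hY_i(x)-xS(x),\qquad S(x)=\sum_{j=0}^NB_j\hY_j(x).
\end{equation}
We also write it as $\hY(qx)=F(x)\hY(x)$. Put
\[
\cK=\bigoplus_{i=0}^N\ker B_i,\qquad
\cL=\Bigl\{(v_i)\Bigm|\sum_jB_jv_j=(1-\ell)v_i\text{ for all }i\Bigr\}.
\]
Let $\pi$ be the projection onto $\C^{(N+1)m}/(\cK+\cL)$. The $q$-middle convolution is the system with the induced matrix $\oF(x)$ on this quotient.
\end{Definition}

The matrix $F(x)$ acts on the summand $\ker B_i$ by $(x-\ell b_i)/(x-b_i)$ and on $\cL$ by $\ell$. Since it is a diagonal matrix minus $\be(x)(B_0,\dots,B_N)$, we have
\begin{equation}\label{eq:detF}
\det F(x)=\det B(x/\ell)\prod_{i=1}^N\Bigl(\frac{x-\ell b_i}{x-b_i}\Bigr)^m .
\end{equation}
The space $\cL$ contains $\be(\infty)\ker(B_\infty-\ell)$. If $\ell\ne1$, the two are equal and $\cK\cap\cL=0$ \cite[Section 4]{SY}. The kernel satisfies
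\begin{equation}\label{eq:P}
(x-s)P(qx,s)=(x-\ell s)P(x,s),\qquad P(qx,qs)=P(x,s).
\end{equation}

Fix a spiral $X$, in which $x$ will vary. We regard a Jackson integral as a sum of residues, and record only the data on which the residues depend. Let $\cO_p$ and $\mathcal M_p$ be the spaces of germs at $s=p$ of holomorphic and meromorphic functions with values in $\C^m$.

\begin{Definition}
A \emph{weight} $\nu$ is a family of classes $\nu_p(x,s)\in\mathcal M_p/T\cO_p$ ($x\in X$, $p\in\C^*$), zero for $p$ outside finitely many spirals, such that
\begin{align}
(x-s)\nu_p(qx,s)&\equiv(x-\ell s)\nu_p(x,s)\mod T\cO_p,\label{eq:W1}\\
\nu_{qp}(qx,qs)&\equiv B(s)\nu_p(x,s)\mod\cO_p.\label{eq:W2}
\end{align}
\end{Definition}

These are the equations satisfied by $P(x,s)Y(s)$. For $p\notin\bb$ the class $\nu_p$ is simply a principal part. We write $[W]$ for the family of classes of a function $W(x,s)$. There are two basic examples.

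If $U$ is a solution of \eqref{eq:B} which is meromorphic on $\C^*$, then $[PU]$ is a weight. So is its restriction to any union of spirals.

If $Y$ is a solution of \eqref{eq:B} on a spiral $\xi q^\Z$ which avoids $X$ and $\bb$, then
\[
\nu^{Y,\xi}_p(x,s)=(1-q)P(x,p)Y(p)\frac{p}{s-p},\qquad p\in\xi q^\Z,
\]
is a weight. The sum of the residues of $\be(s)\nu^{Y,\xi}_p\,ds/s$ is the Jackson integral \eqref{eq:Jackson}.

Let $o\in\{0,\infty\}$, and let $t=s$ or $t=1/s$ be the local coordinate at $o$. A family of principal parts is \emph{negligible at $o$} if, for $p$ near $o$, it has the form $c_p\,p/(s-p)$ with $c_p=O(|t(p)|^\varepsilon)$ for some $\varepsilon>0$. For a weight this does not depend on $x\in X$, by \eqref{eq:W1}. Condition \eqref{eq:ab} makes $\nu^{Y,\xi}$ negligible at both ends.

\begin{Definition}
A \emph{regularization} of a weight $\nu$ is a pair $(U_0,U_\infty)$ of solutions of \eqref{eq:B}, meromorphic on $\C^*$, such that $\nu-[PU_o]$ is negligible at $o$ for $o=0,\infty$. The \emph{regularized Jackson integral} is
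\begin{equation}\label{eq:I}
J(x)=\lim_{\substack{r\to0\\ R\to\infty}}\Biggl\{\sum_{r<|p|<R}\Res_{s=p}\be\,\nu_p\frac{ds}s
+\frac1{2\pi i}\oint_{|s|=r}\be\,PU_0\frac{ds}s
-\frac1{2\pi i}\oint_{|s|=R}\be\,PU_\infty\frac{ds}s\Biggr\},
\end{equation}
where the circles avoid the finitely many spirals involved.
\end{Definition}

When a radius moves towards $o$, the expression in braces changes by the residues of $\be(\nu-[PU_o])\,ds/s$. These form absolutely convergent series, so the limit exists. The case $\nu=\nu^{Y,\xi}$, $U_0=U_\infty=0$ is the integral of \cite{AT1}. By the residue theorem, the weight $[PU]$ with the regularization $(U,U)$ gives $J=0$.

\begin{Proposition}\label{prop:sol}
Every regularized Jackson integral satisfies \eqref{eq:F} on $X$.
\end{Proposition}

\begin{proof}
Let $\varphi(s)$ be a rational matrix whose only poles on $\mathbb P^1$ are simple poles in $\bb$. Define $\Lambda_x(\varphi)$ by \eqref{eq:I} with $\varphi$ in place of $\be$. By \eqref{eq:P}, \eqref{eq:W2} and the substitution $s\mapsto qs$, we have $\Lambda_{qx}(I)=\Lambda_x(B)$. This says
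\[
J_0(qx)=J_0(x)-\sum_jB_jJ_j(x),
\]
which is \eqref{eq:F} for $i=0$. For $i\ge1$, \eqref{eq:P} and \eqref{eq:W1} give
$\Lambda_{qx}\bigl(\frac{x-s}{s-b_i}\bigr)=\Lambda_x\bigl(\frac{x-\ell s}{s-b_i}\bigr)$.
We use
\[
b_i\,\frac{x-cs}{s-b_i}=(x-cb_i)\frac{s}{s-b_i}-x
\]
with $c=1$ and $c=\ell$, and obtain
\[
(x-b_i)J_i(qx)-xJ_0(qx)=(x-\ell b_i)J_i(x)-xJ_0(x).
\]
Together with the case $i=0$, this is \eqref{eq:F}.
\end{proof}

\subsection{Existence of regularizations}

Fix $x\in X$. A function $U$ solves \eqref{eq:B} if and only if $g(s)=P(x,s)U(s)$ solves
\begin{equation}\label{eq:M}
g(qs)=M(s)g(s),\qquad M(s)=\frac{x-qs}{x-q\ell s}B(s).
\end{equation}
Note that $M(0)=B(0)$ and $M(\infty)=B_\infty/\ell$. Near $o$, a weight is a family of principal parts which satisfies \eqref{eq:M}. A meromorphic solution near $o$ extends to $\C^*$ by the equation, even when a rational non-homogeneous term is added.

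The matrix $M$ is invertible on a punctured neighbourhood of $o$. There the local holomorphic solutions of \eqref{eq:M} form a vector bundle $\cF$ on the elliptic curve $\E=\C^*/q^\Z$; see \cite{Pr,Sa2}. The sections of $\cF^*$ are the row solutions of
\begin{equation}\label{eq:dual}
f(qs)M(s)=f(s).
\end{equation}
For such $f$, put $\langle f,\nu\rangle=\sum_p\Res_{s=p}f\nu_p\,ds/s$, where $p$ runs over a fundamental annulus near $o$. We use two standard facts on vector bundles \cite{Gu}.

\begin{itemize}
\item[(V1)] $H^1(\E,\cF(D))=0$ for every divisor $D$ of large degree. Consider an equation $g(qs)=Mg+w$ near $o$, together with prescribed principal parts on finitely many spirals which are compatible with it. This problem is solvable locally on $\E$, and its obstruction lies in $H^1(\E,\cF)$. Hence it is solvable globally if we allow further simple poles on finitely many new spirals.
\item[(V2)] (Serre duality.) A family $\nu$ of principal parts of $\cF$ comes from a meromorphic section if and only if $\langle f,\nu\rangle=0$ for all $f\in H^0(\E,\cF^*)$.
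\end{itemize}

Below, the upper sign refers to $o=0$ and the lower sign to $o=\infty$.

\begin{Proposition}\label{prop:tri}
There is a matrix $G$, holomorphic and invertible at $o$, such that
\[
G(qs)^{-1}M(s)G(s)=\begin{pmatrix}M_1&M_3\\0&M_2\end{pmatrix},\qquad M_3(o)=0,
\]
where $M_1(o)^{\pm1}$ has spectral radius $<1$ and $M_2(o)^{\mp1}$ has spectral radius $\le1$. We have the following.
\begin{itemize}
\item[(i)] Let $g_1$ be meromorphic near $o$ with $g_1(qs)=M_1g_1+w$, where $w$ is holomorphic at $o$ and $w(o)=0$. Then $g_1\to0$ on any sequence of circles $|s|=r|q|^{\pm n}$ free of poles. Simple principal parts which satisfy the homogeneous equation for $M_1$ are negligible.
\item[(ii)] Negligible principal parts which satisfy the equation for $M_2$ vanish near $o$.
\item[(iii)] A solution of $f_2(qs)M_2=f_2$ which is holomorphic on a punctured neighbourhood of $o$ is holomorphic at $o$.
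\end{itemize}
\end{Proposition}

\begin{proof}
Choose a basis in which $M(o)$ is block diagonal, with the spectrum divided as stated, and write $M=(M_{ij})_{i,j=1,2}$. There is $\tau<1$ such that, for every $\delta>0$, suitable norms give
\begin{equation}\label{eq:norm}
\|M_{11}^{\pm1}\|\le\tau,\qquad\|M_{22}^{\mp1}\|\le1+\delta\qquad\text{near }o.
\end{equation}
The matrix $G=\left(\begin{smallmatrix}I&0\\Z&I\end{smallmatrix}\right)$ has the required property if $Z(o)=0$ and
\[
Z(qs)\bigl(M_{11}+M_{12}Z(s)\bigr)=M_{21}+M_{22}Z(s).
\]
Solve this for the last $Z(s)$ if $o=0$, and for $Z(qs)$ if $o=\infty$. Take $\tau(1+\delta)<1$. Since $M_{12}(o)=M_{21}(o)=0$, we obtain a contraction of the unit ball of bounded holomorphic functions on a small disc which vanish at $o$. Its fixed point is $Z$.

The bounds \eqref{eq:norm} also hold for $M_1$ and $M_2$. A step towards $o$ along a spiral multiplies $g_1$ by a matrix of norm at most $\tau$ and adds $O(t)$. This gives (i). A step away from $o$ multiplies a solution for $M_2$ by a matrix of norm at most $1+\delta$. Taking $(1+\delta)|q|^\varepsilon<1$, we get (ii). A step towards $o$ multiplies $f_2$ by a matrix of norm at most $1+\delta$. Hence $f_2=O(|t|^{-1/2})$, and (iii) follows.
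\end{proof}

\begin{Proposition}\label{prop:inh}
Let $w$ be holomorphic at $o$ with $w(o)=0$. Then $g(qs)=Mg+w$ has a meromorphic solution near $o$ whose principal parts are negligible and which tends to $0$ on circles as in Proposition \ref{prop:tri}(i).

We can take $g$ holomorphic at $o$ with $g(o)=0$ if $o=0$ and $M(0)$ has no eigenvalue in $\{0\}\cup q^{1+\N}$, or if $o=\infty$ and $M(\infty)$ has no eigenvalue in $q^{-1-\N}$.
\end{Proposition}

\begin{proof}
We use the triangular form. The equation for the second block is
\[
g_2(s)=M_2(s)^{-1}\bigl(g_2(qs)-w_2(s)\bigr)\quad(o=0),\qquad
g_2(s)=(M_2g_2+w_2)(s/q)\quad(o=\infty).
\]
The right-hand side is a contraction for the norm $\sup|g_2/t|$ when $(1+\delta)|q|<1$. So there is a holomorphic solution with $g_2(o)=0$. By (V1), the equation $g_1(qs)=M_1g_1+M_3g_2+w_1$ has a solution with simple poles on finitely many spirals. Now apply Proposition \ref{prop:tri}(i).

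Under the last assumptions there is a formal solution in $t\C[[t]]^m$. After subtracting a long truncation of it, the same iteration with $M$ in place of $M_2$ is a contraction for the norm $\sup|g/t^k|$ with $k$ large.
\end{proof}

We can now describe the weights which have a regularization.

\begin{Theorem}\label{thm:reg}
\begin{itemize}
\item[(i)] A weight $\nu$ has a regularization if and only if, for $o=0$ and $o=\infty$, we have $\langle f,\nu\rangle=0$ for every solution $f$ of \eqref{eq:dual} which is holomorphic at $o$.
\item[(ii)] If \eqref{eq:nonres} holds, every weight has a regularization. If $B_\infty$ is invertible and \eqref{eq:nonres} fails, some weight $\nu^{Y,\xi}$ has none.
\item[(iii)] Assume that $B(0)$ has no eigenvalue in $q^{-1-\N}$ and $B_\infty$ has none in $\{0\}\cup\ell q^{1+\N}$. Then $\pi J$ depends only on $\nu$, and not on the regularization.
\end{itemize}
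\end{Theorem}

\begin{proof}
(i) We have $\langle f,[PU]\rangle=0$, because $fPU$ is elliptic. For a negligible weight, $f(p)c_p$ is constant along each spiral and tends to $0$. Hence the condition is necessary.

Conversely, write $\nu={}^t(\nu_1,\nu_2)$ in the triangular form at $o$. Let $f_2$ be a holomorphic section of the dual of the bundle of $M_2$. By Proposition \ref{prop:tri}(iii), $(0,f_2)$ gives a solution of \eqref{eq:dual} which is holomorphic at $o$. Thus $\langle f_2,\nu_2\rangle=0$. By (V2), $\nu_2$ is the family of principal parts of a solution $g_2$. By (V1), the equation $g_1(qs)=M_1g_1+M_3g_2$ has a solution with the principal parts $\nu_1$ and further simple poles on new spirals. The latter are negligible by Proposition \ref{prop:tri}(i). We take $U_o=G\,{}^t(g_1,g_2)/P$.

(ii) If $f=f_kt^k+\cdots$ solves \eqref{eq:dual} with $f_k\ne0$, then $q^{\mp k}$ is an eigenvalue of $M(o)$. Under \eqref{eq:nonres} this is impossible for $k\ge0$, so the condition in (i) is empty.

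Conversely, let $k\ge0$ be the largest integer for which $q^{\mp k}$ is an eigenvalue of $M(o)$. Then \eqref{eq:dual} has a formal solution $f_kt^k+\cdots$ with $f_k\ne0$. It converges by the argument of Proposition \ref{prop:inh}, applied to $f(s)=f(qs)M(s)$ at $0$ and to $f(s)=f(s/q)M(s/q)^{-1}$ at $\infty$. For generic $\xi$ near $o$ we can choose $Y$ with $f(\xi)P(x,\xi)Y(\xi)\ne0$. Then $\langle f,\nu^{Y,\xi}\rangle\ne0$.

(iii) By linearity we may assume $\nu=0$. Then $g=PU_o$ has negligible poles. By Proposition \ref{prop:tri}(ii), its component $g_2$ has no poles near $o$. Since $M_2^{\pm1}$ is bounded, $g_2$ has polynomial growth and is meromorphic at $o$. A pole of order $k\ge1$ would give the eigenvalue $q^{\mp k}$ of $M(o)$. So $g_2$ is holomorphic at $o$, and $g_1\to0$ on circles by Proposition \ref{prop:tri}(i). Therefore $g$ tends on circles to a vector $c$ with $M(o)c=c$. Its contribution to \eqref{eq:I} is $\pm\be(o)c$, which lies in $\cK$ for $o=0$ and in $\cL$ for $o=\infty$.
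\end{proof}

\section{$q$-integral representation of all solutions}\label{sec:all}

Let $X$ be any spiral, and let $\hY$ be any solution of \eqref{eq:F} on $X$. We reconstruct an integrand from $\hY$. If $\hY$ were given by \eqref{eq:Jackson}, then replacing $b_i$ with a variable would give a Cauchy transform. This suggests the following equations for a function $W(x,s)$, meromorphic in $s\in\C^*$:
\begin{align}
(x-s)W(qx,s)&=(x-\ell s)W(x,s)-xS(x),\label{eq:C1}\\
W(qx,qs)&=B(s)W(x,s)+\rho(x,s),\qquad\rho(x,s)=\sum_{j=1}^N\frac{b_jB_j\hY_j(x)}{s-b_j}.\label{eq:C2}
\end{align}
Write $\Delta f(x,s)=(x-s)f(qx,s)-(x-\ell s)f(x,s)$.

\begin{Proposition}\label{prop:comp}
If $W$ satisfies \eqref{eq:C1} for all $x\in X$ and \eqref{eq:C2} for one $x\in X$, then it satisfies \eqref{eq:C2} for all $x\in X$.
\end{Proposition}

\begin{proof}
Equation \eqref{eq:F} can be written in the two forms
\begin{gather*}
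\Delta\hY_j=-xS(x)-(s-b_j)\bigl(\hY_j(qx)-\ell\hY_j(x)\bigr),\\
b_j\bigl(\hY_j(qx)-\ell\hY_j(x)\bigr)=x\bigl(\hY_j(qx)-\hY_j(x)+S(x)\bigr).
\end{gather*}
Hence
\[
\Delta\rho=-x\sum_{j=0}^N\frac{b_jB_j}{s-b_j}S(x)-x\sum_{j=0}^NB_j\bigl(\hY_j(qx)-\hY_j(x)+S(x)\bigr)
=xB(s)S(x)-xS(qx).
\]
By \eqref{eq:C1}, the operator $\Delta$ sends $W(qx,qs)$ to $-xS(qx)$ and $B(s)W(x,s)$ to $-xB(s)S(x)$. So it annihilates the difference of the two sides of \eqref{eq:C2}. This difference therefore vanishes for all $x\in X$ if it vanishes for one.
\end{proof}

\begin{Proposition}\label{prop:W}
The system \eqref{eq:C1}, \eqref{eq:C2} has solutions $W_0$ and $W_\infty$, with poles on finitely many spirals, such that $[W_o]$ is negligible at $o$ and
\[
W_0(x,s)\to\hY_0(x)\quad(s\to0),\qquad W_\infty(x,s)\to0\quad(s\to\infty)
\]
on circles as in Proposition \ref{prop:tri}(i).
\end{Proposition}

\begin{proof}
Fix one $x\in X$. In the presence of \eqref{eq:C1}, equation \eqref{eq:C2} is equivalent to
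\begin{equation}\label{eq:C3}
W(x,qs)=M(s)W(x,s)+w(s),\qquad w(s)=\frac{(x-qs)\rho(x,s)+xS(x)}{x-q\ell s}.
\end{equation}
We have $w(\infty)=0$ and $w(0)=B_0\hY_0(x)=(I-M(0))\hY_0(x)$. Thus Proposition \ref{prop:inh} gives $W_\infty(x,\cdot)$ and $W_0(x,\cdot)-\hY_0(x)$. Extend them to $s\in\C^*$ by \eqref{eq:C3}, and to the other points of $X$ by \eqref{eq:C1}. Proposition \ref{prop:comp} gives \eqref{eq:C2} on $X$. The behaviour at $o$ is preserved by \eqref{eq:C1}, since $\hY_0(qx)=\hY_0(x)-S(x)$.
\end{proof}

This leads to the main theorem.

\begin{Theorem}\label{thm:all}
Let $\det B(x)\not\equiv0$, let $\lambda\in\C$, and let $X$ be any spiral. The solutions of the $q$-convolution \eqref{eq:F} on $X$ are exactly the regularized Jackson integrals \eqref{eq:I}. If $F(x)$ is finite and invertible on $X$, the solutions of the $q$-middle convolution on $X$ are exactly their images under $\pi$.
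\end{Theorem}

\begin{proof}
One inclusion is Proposition \ref{prop:sol}. Let $\hY$ be a solution, and take $W_0,W_\infty$ from Proposition \ref{prop:W}. Their difference satisfies the homogeneous forms of \eqref{eq:C1} and \eqref{eq:C2}. By \eqref{eq:P},
\begin{equation}\label{eq:U}
W_0(x,s)-W_\infty(x,s)=P(x,s)U(s),
\end{equation}
where $U$ is independent of $x\in X$ and is a meromorphic solution of \eqref{eq:B}.

Let $L(x,s)$ be a polynomial in $s$ with $L(x,b_j)=\hY_j(x)$ for $j=1,\dots,N$, and put $\nu=[L-W_\infty]$. The polynomial $\Delta(L-W_\infty)=\Delta L+xS(x)$ vanishes on $\bb$ by \eqref{eq:F}. This is \eqref{eq:W1}. The function $BL+\rho$ has no poles on $\bb$, which gives \eqref{eq:W2}. So $\nu$ is a weight. It is negligible at $\infty$, and $\nu-[PU]=[L-W_0]$ is negligible at $0$. Hence $(U,0)$ is a regularization.

By the residue theorem for $W_\infty$, the $i$-th block of the expression in braces in \eqref{eq:I} equals
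\[
\sum_{r<|p|<R}\Res_{s=p}\frac{L(x,s)}{s-b_i}\,ds
+\frac1{2\pi i}\oint_{|s|=r}\frac{W_0(x,s)}{s-b_i}\,ds
-\frac1{2\pi i}\oint_{|s|=R}\frac{W_\infty(x,s)}{s-b_i}\,ds .
\]
For $i\ge1$ the three terms tend to $\hY_i(x)$, $0$, $0$. For $i=0$ they tend to $0$, $\hY_0(x)$, $0$. Thus $J=\hY$.

For the last statement, lift a solution of the quotient system at one point of $X$ and continue it by $F$.
\end{proof}

Under mild conditions the representation is an ordinary contour integral. Let $\ba$ be the set of poles of $B(s)^{-1}$ in $\C^*$. We call $X$, and its points, \emph{generic} if $X$ and $\ell^{-1}X$ avoid $\ba\cup\bb$. Then $F$ is finite and invertible on $X$ by \eqref{eq:detF}. Put
\[
\Pi_{\rm in}=\bb q^\N\cup\ell^{-1}xq^\N,\qquad\Pi_{\rm out}=\ba q^{-\N}\cup xq^{-1-\N}.
\]

\begin{Corollary}\label{cor:contour}
Assume that $\ell\notin q^\Z$, $\ba\cap\bb q^\Z=\emptyset$ and $X$ is generic. Assume also that $B(0)$ has no eigenvalue in $\{0\}\cup q^{1+\N}$ and $B_\infty$ has none in $\ell q^{-1-\N}$. For every solution $\hY$ of \eqref{eq:F} on $X$ there is a meromorphic solution $U$ of \eqref{eq:B} such that the poles of $P(x,s)U(s)$ lie in $\Pi_{\rm in}\cup\Pi_{\rm out}$, those on $\ell^{-1}X$ are simple, and
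\[
\hY(x)\equiv\frac1{2\pi i}\oint_\gamma\be(s)P(x,s)U(s)\frac{ds}s\mod\cK .
\]
Here $\gamma$ is a cycle with winding number $1$ about $\{0\}\cup\Pi_{\rm in}$ and $0$ about $\Pi_{\rm out}$.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop:inh} we can take $W_o$ holomorphic at $o$. By \eqref{eq:C3}, the poles of $W_\infty$ lie in $\Pi_{\rm in}$, and those on $\ell^{-1}X$ are simple. Next,
\[
W_0(x,s)-L(x,s)=B(s)^{-1}\Bigl\{\frac{(x-q\ell s)W_0(x,qs)-xS(x)}{x-qs}-(BL+\rho)(x,s)\Bigr\},
\]
and $BL+\rho$ is a polynomial. So the poles of $W_0$ lie in $\Pi_{\rm out}$. With $U$ as in \eqref{eq:U}, Cauchy's formula shows that the $i$-th block of the integral is $W_0(x,b_i)$. We have $W_0(x,0)=\hY_0(x)$. For $j\ge1$, the residue of \eqref{eq:C2} at $b_j$ gives $B_j\bigl(W_0(x,b_j)-\hY_j(x)\bigr)=0$.
\end{proof}

\section{$q$-middle convolution and connection matrix}\label{sec:conn}

In this section we make the following assumptions.
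\begin{itemize}
\item[(F1)] For $o=0,\infty$ we are given an invertible constant matrix $A_o$ and a matrix $H_o(s)$, holomorphic and invertible at $o$, such that $H_o(qs)A_o=B(s)H_o(s)$.
\item[(F2)] $\ell\notin q^\Z$ and $\ba\cap\bb q^\Z=\emptyset$.
\item[(F3)] In the set $q^\Z\cup\ell q^\Z$, the matrix $A_0$ has no eigenvalue other than $1$, and $A_\infty$ has none other than $\ell$.
\end{itemize}
In (F1), $A_o$ is conjugate to $B(o)$. Such data exist when $B(0)$ and $B_\infty$ are invertible and neither has two eigenvalues with ratio in $q^\Z\setminus\{1\}$ \cite{Sa1}. Condition (F3) allows $\ker B_0\ne0$ and $\cL\ne0$. Theorem \ref{thm:reg}(iii) and Corollary \ref{cor:contour} apply. We write $\cI(\nu)=\pi J$ for a weight $\nu$ which has a regularization. This is linear in $\nu$, and $\cI([PU])=0$.

The matrices $H_o$ extend meromorphically to $\C^*$. The connection matrix is
\[
C(s)=H_0(s)^{-1}H_\infty(s),\qquad C(qs)=A_0C(s)A_\infty^{-1}.
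\]
The poles of $H_0^{-1}$, $H_\infty$ and $C$ lie in $\bb q^\Z$. Those of $H_0$, $H_\infty^{-1}$ and $C^{-1}$ lie in $\ba q^\Z$.

\subsection{Local solutions}

Choose sets $\ba'$ and $\bb'$ of representatives of $\ba q^\Z$ and $\bb q^\Z$ modulo $q^\Z$. Define spaces of principal parts by
\[
\cU_{\rm a}=\bigoplus_{a\in\ba'}C^{-1}\cO_a/\cO_a,\qquad
\cU_{\rm b}=\bigoplus_{b\in\bb'}C\cO_b/\cO_b .
\]
For $\omega$ in either space, let $\res\omega\in\C^m$ be the sum of the residues of $\omega\,ds/s$. Set
\begin{align*}
V_0&=\im(A_0-1)\oplus\{\eta\in\cU_{\rm a}\mid\res\eta\in\im(A_\infty-\ell)\},&\hA_0&=A_0\oplus\ell,\\
V_\infty&=\im(A_\infty-\ell)\oplus\{\omega\in\cU_{\rm b}\mid\res\omega\in\im(A_0-1)\},&\hA_\infty&=A_\infty\oplus1 .
\end{align*}
Here $\hA_o$ is an automorphism of $V_o$ which is scalar on the second summand.

\begin{Proposition}\label{prop:dim}
For $o=0,\infty$, the dimension of $V_o$ is the rank of the $q$-middle convolution, and $\det\hA_o=\det\oF(o)$.
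\end{Proposition}

\begin{proof}
Put $n=\sum_{j\ge1}\operatorname{rank}B_j$, $k=\dim\ker(A_0-1)$ and $l=\dim\ker(A_\infty-\ell)$. The rank of the $q$-middle convolution is $m+n-k-l$.

At $b_j$ the matrix $B$ has at most a simple pole and $B^{-1}$ is holomorphic. By the local Smith form, $\det B$ has a pole of order $\operatorname{rank}B_j$ there. Hence $\det C$ has $n$ poles modulo $q^\Z$. It has a constant multiplier, so it also has $n$ zeros. Therefore $\dim\cU_{\rm a}=\dim\cU_{\rm b}=n$.

Suppose that a row vector $c$ with $cA_0=c$ annihilates $\res\cU_{\rm b}$. Then $cC(s)$ is holomorphic on $\C^*$, and $cC(qs)=cC(s)A_\infty^{-1}$. Since $A_\infty$ has no eigenvalue in $q^\Z$, all its Laurent coefficients vanish, and $c=0$. Thus $\cU_{\rm b}$ maps onto the cokernel of $A_0-1$, and $\dim V_\infty=(m-l)+(n-k)$. The same argument for $C^{-1}$ gives $\dim V_0=(m-k)+(n-l)$, because $A_0$ has no eigenvalue in $\ell q^\Z$.

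Finally, \eqref{eq:detF} and the action of $F$ on $\cK\oplus\cL$ give $\det\oF(0)=\ell^{n-l}\det A_0$ and $\det\oF(\infty)=\ell^{-l}\det A_\infty$. These are the determinants of $\hA_0$ and $\hA_\infty$.
\end{proof}

Put
\[
\Theta(x,s)=\frac{\theta(x/s)}{\theta(x/(\ell s))},\qquad
\tP(x,s)=P(x,s)\Theta(x,s)=\frac{(x/s;q)_\infty}{(x/(\ell s);q)_\infty}.
\]
From $\theta(qz)=-z^{-1}\theta(z)$ we get $\Theta(x,qs)=\ell\,\Theta(x,s)$ and $\Theta(qx,s)=\ell^{-1}\Theta(x,s)$. Fix a generic $x$, and let $X=xq^\Z$. A solution of \eqref{eq:M}, defined on $\C^*$ or only near some spirals, can be written in two ways:
\begin{equation}\label{eq:two}
\Psi=PH_0h_0=\tP H_\infty h_\infty,\qquad h_0(qs)=A_0h_0(s),\qquad h_\infty(qs)=\ell^{-1}A_\infty h_\infty(s).
\end{equation}
Keeping $U=\Psi/P(x,\cdot)$ fixed, we obtain a weight $[PU]$ on these spirals, which we also denote by $[\Psi]$. We use four such weights, for $u,v\in\C^m$, $\omega\in\cU_{\rm b}$ and $\eta\in\cU_{\rm a}$:
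\begin{center}
\begin{tabular}{lll}
weight&spirals&data\\ \hline
$\nu^0(v)$&$\ell^{-1}X$&$h_0\,ds/s$ has a simple pole at $x/\ell$ with residue $v$\\
$\nu^{\rm b}(\omega)$&$\bb q^\Z$&$h_0$ has the principal parts $\omega$\\
$\nu^\infty(u)$&$X$&$h_\infty\,ds/s$ has a simple pole at $x$ with residue $u$\\
$\nu^{\rm a}(\eta)$&$\ba q^\Z$&$h_\infty$ has the principal parts $\eta$
\end{tabular}
\end{center}
Only $\nu^{\rm b}$ depends on the holomorphic part of $h_0$ or $h_\infty$. A change of that part adds a weight supported on $\bb$. The $j$-th block of its integral lies in $H_0(b_j)\C^m$, and this space is contained in $\ker B_j$ because $BH_0$ is holomorphic at $b_j$. So $\cI$ is not affected, and we ignore this ambiguity.

The weight $\nu^0$ vanishes near $\infty$ because of the zeros of $P$, and $\nu^{\rm b}$ does so because $H_0C=H_\infty$. In the same way $\nu^\infty$ and $\nu^{\rm a}$ vanish near $0$.

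By (F3) and comparison of coefficients, the solutions of \eqref{eq:dual} which are holomorphic at $0$ are $c(PH_0)^{-1}$ with $cA_0=c$. Those holomorphic at $\infty$ are $c(\tP H_\infty)^{-1}$ with $cA_\infty=\ell c$. By Theorem \ref{thm:reg}(i), the sum of the four weights has a regularization if and only if
\begin{equation}\label{eq:closed}
v+\res\omega\in\im(A_0-1),\qquad u+\res\eta\in\im(A_\infty-\ell).
\end{equation}
We can therefore define linear maps $\hH_o(x)\colon V_o\to\C^{(N+1)m}/(\cK+\cL)$ by
\begin{align*}
\hH_0(x)(v,\eta)&=\cI\bigl(\nu^0(v)+\nu^{\rm a}(\eta)\bigr)(x),\\
\hH_\infty(x)(u,\omega)&=-\cI\bigl(\nu^\infty(u)+\nu^{\rm b}(\omega)\bigr)(x).
\end{align*}

\begin{Proposition}\label{prop:loc}
The function $\hH_o(x)$ extends holomorphically to a neighbourhood of $x=o$, and $\hH_o(qx)\hA_o=\oF(x)\hH_o(x)$.
\end{Proposition}

\begin{proof}
When $x$ is replaced with $qx$ and $U$ is kept fixed, $h_0$ is unchanged and $h_\infty$ is multiplied by $\ell$. The residues are now taken at $qx/\ell$ and $qx$. So $(v,\omega,u,\eta)$ becomes $(A_0v,\omega,A_\infty u,\ell\eta)$, and the equation follows from Proposition \ref{prop:sol}.

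Apply (V2) to the constant equations for $h_0$ and $h_\infty$ in \eqref{eq:two}. By (F3) and Laurent expansion, the holomorphic dual sections are the constants $c$ above. Hence each of $v,\omega,u,\eta$ in the definition of $\hH_o$ is realized by a function $h_0$ or $h_\infty$ on $\C^*$ with no other poles. We use it for the regularization at the end where the weight does not vanish. Then \eqref{eq:I} is one integral over a circle plus finitely many residues.

For $\nu^{\rm b}$ and $\nu^{\rm a}$, the function $h_0$ or $h_\infty$ and the circle can be chosen independently of $x$. The holomorphy then follows from that of $P$ at $x=\infty$ and of $\tP$ at $x=0$. For $\nu^0$ and $\nu^\infty$, we choose $h_0$ or $h_\infty$ as a function of $z=s/x$, and integrate in $z$ over a fixed circle. Then $x$ occurs only in $\be(xz)H_o(xz)$, which is holomorphic at $x=o$.
\end{proof}

\subsection{Connection formula}

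For an invertible matrix $\Gamma$ with no eigenvalue in $q^\Z$, put
\begin{equation}\label{eq:K}
K_\Gamma(z)=-\frac{(q;q)_\infty^2}{\theta(z)}\,\theta(z\Gamma^{-1})\,\theta(\Gamma^{-1})^{-1},\qquad K=K_{A_0/\ell}.
\end{equation}
Then $K_\Gamma(qz)=\Gamma K_\Gamma(z)$, the poles are simple and lie in $q^\Z$, and the residue at $z=1$ is $I$. For $(u,\omega)\in\C^m\oplus\cU_{\rm b}$ define
\begin{equation}\label{eq:h}
h(s)=K(s/x)C(x)u+\sum_{b\in\bb'}\Res_{z=b}K(s/z)\,\frac{\omega(z)}{\Theta(x,z)}\frac{dz}z ,
\end{equation}
and
\begin{equation}\label{eq:Chat}
\hC(x)(u,\omega)=\Bigl(\kappa\,h(x/\ell),\ \bigl(C^{-1}h\bmod\cO_a\bigr)_{a\in\ba'}\Bigr)\in\C^m\oplus\cU_{\rm a},
\qquad\kappa=\frac{\theta(\ell)}{(q;q)_\infty^2}.
\end{equation}

\begin{Proposition}\label{prop:rel}
\begin{itemize}
\item[(i)] If $(v,\eta)=\hC(x)(u,\omega)$, then $[\tP H_0h]=\nu^\infty(u)+\nu^{\rm b}(\omega)+\nu^0(v)+\nu^{\rm a}(\eta)$.
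\item[(ii)] For each $v\in\C^m$ there is a meromorphic solution $\Psi$ of \eqref{eq:M} such that $[\Psi]=\nu^0(v)+\nu^{\rm b}(\omega')+\nu^\infty(u')$ for some $\omega'\in\cU_{\rm b}$ and $u'\in\C^m$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) We have $h(qs)=\ell^{-1}A_0h(s)$. So $\tP H_0h$ has the form \eqref{eq:two} with $h_0=\Theta h$ and $h_\infty=C^{-1}h$. The poles of $h$ lie in $X\cup\bb q^\Z$.

Since $K(s/z)/z-1/(s-z)$ is holomorphic near $s=z$, the principal part of $h$ at $b$ is that of $\omega/\Theta$. Hence $h_0$ has the principal parts $\omega$. The residue of $h_\infty\,ds/s$ at $x$ is $u$. The residue of $\Theta\,ds/s$ at $x/\ell$ is $\kappa$, so that of $h_0\,ds/s$ is $v$. The principal parts of $h_\infty$ on $\ba'$ are $\eta$ by definition.

(ii) Take $\Psi=P(x,s)H_\infty(s)K_{A_\infty}(\ell s/x)C(x/\ell)^{-1}v$. Then $h_0\,ds/s$ has residue $v$ at $x/\ell$, and $h_0\in C\cO_b$ for $b\in\bb'$. The function $h_\infty$ has at most a simple pole at $x$ and is holomorphic on $\ba q^\Z$.
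\end{proof}

We arrive at the following theorem.

\begin{Theorem}\label{thm:conn}
Assume {\rm(F1)--(F3)}. For $o=0,\infty$, the map $\hH_o(x)$ is holomorphic and invertible at $x=o$, and $\hH_o(qx)\hA_o=\oF(x)\hH_o(x)$. The map $\hC(x)$ in \eqref{eq:Chat} sends $V_\infty$ to $V_0$, and
\[
\hH_\infty(x)=\hH_0(x)\,\hC(x)|_{V_\infty}.
\]
Thus $\hC|_{V_\infty}$ is the connection matrix of the $q$-middle convolution. It depends only on $A_0$, $A_\infty$, $C$ and $\ell$.
\end{Theorem}

\begin{proof}
Let $x$ be generic. The weight in Proposition \ref{prop:rel}(i) has a regularization, so it satisfies \eqref{eq:closed}. If $(u,\omega)\in V_\infty$, it follows that $(v,\eta)\in V_0$. The integral of this weight is zero, and this is the stated formula.

It remains to prove invertibility. By Corollary \ref{cor:contour}, every vector of $\C^{(N+1)m}/(\cK+\cL)$ has the form $\cI(\nu)(x)$, where $\nu$ is the restriction of a weight $[\Psi]$ to $\ell^{-1}X\cup\bb q^\Z$. Write $\Psi=PH_0h_0$. By that corollary, $h_0$ has at most a simple pole at $x/\ell$. The function $C^{-1}h_0=H_\infty^{-1}\Psi/P$ is holomorphic at the points of $\bb q^\Z$ near $\infty$, hence at all of them. Therefore $\nu=\nu^0(v)+\nu^{\rm b}(\omega)$ for some $v\in\C^m$ and $\omega\in\cU_{\rm b}$.

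Subtract from $\nu$ the weight of Proposition \ref{prop:rel}(i) for the pair $(0,\omega)$. The integral does not change, and the result has the form $\nu^0(v'')+\nu^{\rm a}(\eta'')$. By \eqref{eq:closed}, $(v'',\eta'')\in V_0$. So $\hH_0(x)$ is surjective. Subtracting instead the weight of Proposition \ref{prop:rel}(ii), we see that $\hH_\infty(x)$ is surjective. By Proposition \ref{prop:dim}, both maps are bijective.

Let $d$ be the order of vanishing of $\det\hH_o$ at $o$. Proposition \ref{prop:loc} gives $q^{\pm d}\det\hA_o=\det\oF(o)$. By Proposition \ref{prop:dim}, $d=0$.
\end{proof}

If $C$ and $C^{-1}$ have only simple poles, we identify principal parts with their residues. Then \eqref{eq:Chat} becomes the block matrix \eqref{eq:block}, with rows indexed by $a\in\ba'$ and columns by $b\in\bb'$ after the first.

\begin{Remark}
Theorem \ref{thm:conn} returns data of the form (F1), so it can be iterated as long as (F2) and (F3) hold. The additions of \cite{AT2} act on these data in an elementary way. Multiplication of $Y$ by $x^\mu$ multiplies $A_0$ and $A_\infty$ by $q^\mu$. Multiplication by $(x/b';q)_\infty/(x/b;q)_\infty$ multiplies $A_\infty$ by $b'/b$ and $C$ by $\theta(x/b)/\theta(x/b')$. This gives the recursion for connection coefficients suggested in \cite[Section 5]{AT1}. The convolution of \cite{AT2} differs from \eqref{eq:F} by the factor $x^{-\lambda}$, so our results apply to it as well.
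\end{Remark}

\section{$q$-hypergeometric equation and its variants}\label{sec:ex}

We illustrate the results for $m=1$, where formulas of this kind are known \cite{Mi,FN}. Let
\[
B(s)=q^\mu\prod_{j=1}^N\frac{1-\beta_js}{1-\alpha_js},
\]
where the $\alpha_j$ and $\beta_j$ lie on $2N$ distinct spirals. We can take
\[
A_0=q^\mu,\quad A_\infty=q^\mu\prod_j\frac{\beta_j}{\alpha_j},\quad
H_0=\prod_j\frac{(\alpha_js;q)_\infty}{(\beta_js;q)_\infty},\quad
C=\prod_j\frac{\theta(\beta_js)}{\theta(\alpha_js)}.
\]
For $N=1$ the convolution is Heine's equation. The weights $\nu^0$, $\nu^{\rm a}$, $\nu^\infty$, $\nu^{\rm b}$ correspond to the choices $\xi=x/\ell$, $1/\beta_j$, $x$, $1/\alpha_j$ in \cite{AT1}.

Now let $\mu=0$. Then $f=1/(PH_0)$ is holomorphic at $0$, and $\langle f,\nu^{H_0,\xi}\rangle=1-q$ for every $\xi$. By Theorem \ref{thm:reg}(i), no single one of these integrals can be regularized at $0$, while the difference of any two can. This accounts for the non-homogeneous terms found in \cite{AT1}.

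Assume (F2) and (F3). Let $w_j$ and $y_k$ be the residues of $\omega\,ds/s$ at $1/\alpha_j$ and of $\eta\,ds/s$ at $1/\beta_k$. The first summand of $V_0$ is zero, and $\sum_jw_j=0$ on $V_\infty$. Theorem \ref{thm:conn} reads
\[
y_k=\frac{\prod_j\theta(\alpha_j/\beta_k)}{\theta(\ell)\prod_{j\ne k}\theta(\beta_j/\beta_k)}
\Biggl\{\frac{\theta(\ell/(\beta_kx))}{\theta(1/(\beta_kx))}C(x)u
+\sum_{j=1}^N\frac{\theta(\ell\alpha_j/\beta_k)\,\theta(\alpha_jx/\ell)}{\theta(\alpha_j/\beta_k)\,\theta(\alpha_jx)}w_j\Biggr\}.
\]
For $N=2$ and $A_\infty\ne\ell$, this is the $2\times2$ connection matrix of the system which gives the variant of degree two in \cite{AT1}. The variant of degree three is the case $N=3$, $A_\infty=\ell$. There $u=0$, and the formula maps the plane $\sum_jw_j=0$ onto the plane $\sum_ky_k=0$.

\section{Concluding remarks}

We have replaced the growth conditions for the Jackson integral transformation with an exact criterion, and shown that the regularized transformation reaches every solution. Theorem \ref{thm:all} treats one spiral $X$ at a time. We have constructed integrals which depend analytically on $x$ only in the setting of Section \ref{sec:conn}.

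The connection formula is proved only under (F1)--(F3). We have not treated the case where $A_0$ has an eigenvalue in $\ell q^\Z$ or $A_\infty$ has one in $q^\Z$, in which the convolution may create logarithmic solutions. Nor have we computed the effect on the $q$-Stokes data of irregular systems. Theorem \ref{thm:all} holds in both situations and may serve as a starting point.

\end{document}
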